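# Instantons In Characteristic Two And Square-Free Monomials.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of Rao's theorem that, in characteristic two, a stable rank two bundle on $\mathbf P^3$ with $c_1=0$ is unobstructed exactly when it is a mathematical instanton. The obstruction space is read off from one $2\times 2$ matrix. Stability is not needed, and the same argument covers $c_1=-1$.

## Introduction

Mathematical instantons entered algebraic geometry through the construction of self-dual Yang–Mills fields on $S^4$ [A-D-H-M]. A basic question about such a bundle $\mathcal E$ is whether its obstruction space $H^2(\mathcal{E}nd\,\mathcal E)$ vanishes. Over the complex numbers, smoothness of the moduli space was obtained first in special cases, for example for $c_2=5$ in [K-O] and [C-T-T], and later in general by differential-geometric methods [J-V].

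In characteristic two, Rao [R, Theorem 2.4] proved that a stable rank two bundle with $c_1=0$ is unobstructed if and only if it is an instanton. His proof has three ingredients. Relative duality on $\mathbf P(\mathcal E)$ compares $S_2\mathcal E$ with the Frobenius pull-back $F^*\mathcal E$, a relation he credits to Mehta. Horrocks' criterion and a computation with $F^*\Omega^1$ decompose the direct images $F_*\mathcal O(l)$. Finally, a study of sections on a general plane carries the vanishing of $H^1(\mathcal E(-2))$ to lower twists.

We replace the first two ingredients by one explicit map. Cohomology depends only on the underlying sheaf of abelian groups, so this map need not be $\mathcal O$-linear. When $c_1=0$, it is an *additive* isomorphism
$$\mathcal E\oplus 6\,\mathcal E(-1)\oplus\mathcal E(-2)\ \xrightarrow{\ \sim\ }\ \{\text{trace zero endomorphisms of }\mathcal E\}/\{\text{scalars}\}$$
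(Proposition 2.2). It is bijective because every polynomial is uniquely a sum of square-free monomials times squares. The third ingredient is replaced by writing down a cocycle (Lemma 1.3). The result (Theorem 2.4) then follows from Serre duality and the cohomology of line bundles. We use no splitting criterion, projective bundle, relative duality, Frobenius functor or general plane.

The reason the theorem holds is still the one found by Rao, and (2.5) explains how the two proofs correspond. Section one is valid in any characteristic. Section two proves the theorem. Section three recalls its consequence in characteristic zero.

## §1

**1.1)** Let $\mathcal E$ be a rank two bundle on $\mathbf P^3_k$ with first Chern class $c\in\{0,-1\}$. Extending $k$ does not change the dimensions of cohomology groups, so in all proofs of §1 and §2 we take $k$ algebraically closed. Put $S=k[X_0,X_1,X_2,X_3]$ and fix an isomorphism $\wedge^2\mathcal E\cong\mathcal O(c)$, so that $\mathcal E^\vee\cong\mathcal E(-c)$. We use two standard facts [H-1, II.6.17, III.5.1, III.7.7].

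a) Every line bundle on $\mathbf P^3$ has $H^1=H^2=0$. Also $H^3(\mathcal O)=0$.

b) (Serre duality) $h^2(\mathcal E(d))=h^1(\mathcal E(-c-d-4))$ for all $d$.

**1.2) Definition:** As in [R], $\mathcal E$ is *unobstructed* if $H^2(\mathcal{E}nd\,\mathcal E)=0$. It is a *mathematical instanton* if it is indecomposable, $c=0$ and $H^1(\mathcal E(-2))=0$.

Recall that $\mathcal E$ is stable exactly when $H^0(\mathcal E)=0$, and that stable bundles are indecomposable.

**1.3) Lemma:** *If $H^1(\mathcal E(-2))=0$, then $H^1(\mathcal E(m))=0$ for all $m\le -2$.*

**Proof:** By descending induction, suppose that $m\le-3$ and $H^1(\mathcal E(m+1))=0$. Represent a class $\xi\in H^1(\mathcal E(m))$ by an extension
$$0\to\mathcal E(m)\to\mathcal V\to\mathcal O\to0 .$$
By the inductive hypothesis, each $X_i$ lifts to a global section $s_i$ of $\mathcal V(1)$. Then $s_i/X_i$ lifts $1$ over $\{X_i\ne0\}$, so $\xi$ is the class of the cocycle
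$$\frac{s_j}{X_j}-\frac{s_i}{X_i}=\frac{t_{ij}}{X_iX_j},\qquad t_{ij}=X_is_j-X_js_i\in H^0(\mathcal E(m+2)).$$
If $H^0(\mathcal E(m+2))=0$, we are done. This settles the stable case.

Otherwise, let $t$ be a nonzero section of $\mathcal E(m+2)$, and let $\mathcal L$ be the kernel of
$$t\wedge-\ :\ \mathcal E(m+2)\to\mathcal O(c+2m+4).$$
This is a line bundle: the local rings of $\mathbf P^3$ are factorial, and where $t=(a,b)$ the kernel is generated by $(a,b)/\gcd(a,b)$. Since $c+2m+4<0$, every $t_{ij}$ is a section of $\mathcal L$. Hence $\xi$ comes from $H^1(\mathcal L(-2))=0$. ∎

## §2

In this section $k$ has characteristic two. The letter $\mu$ denotes a square-free monomial in $X_0,\dots,X_3$, possibly $1$.

**2.1) Lemma:** *Let $g\in S$ be a nonzero form. Every homogeneous $f\in S[1/g]$ of degree $e$ has a unique expression*
$$f=\sum_{\deg\mu\,\equiv\, e\ (\mathrm{mod}\ 2)}\mu\,f_\mu^2$$
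*with $f_\mu\in S[1/g]$ homogeneous of degree $(e-\deg\mu)/2$.*

**Proof:** Multiplying by an even power of $g$ reduces both existence and uniqueness to polynomials. Sort the terms of $f$ according to which exponents are odd. The terms whose odd exponents occur exactly at the variables of $\mu$ must add up to $\mu f_\mu^2$. Their sum is indeed $\mu$ times a square, because elements of $k$ are squares and squaring is additive. The square root is unique. ∎

Let $\mathcal{E}nd_0\,\mathcal E$ be the kernel of the trace. In a local basis its sections are the matrices
$$\begin{pmatrix}\alpha&\beta\\ \gamma&\alpha\end{pmatrix},$$
so it contains the scalars $\mathcal O$. Put $\mathcal Q=(\mathcal{E}nd_0\,\mathcal E)/\mathcal O$. In the same basis, a section of $\mathcal Q$ is just the pair $(\beta,\gamma)$.

**2.2) Proposition:** *There is an isomorphism of sheaves of abelian groups*
$$\Phi:\bigoplus_{\deg\mu\,\equiv\, c\ (\mathrm{mod}\ 2)}\mathcal E(d_\mu)\longrightarrow\mathcal Q,\qquad d_\mu=-\frac{c+\deg\mu}{2},$$
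*such that $\Phi(\lambda v)=\lambda^2\Phi(v)$ for $\lambda\in k$.*

**Proof:** For a local section $v$ of $\mathcal E(d)$, let $N(v)$ be the map $w\mapsto(v\wedge w)\,v$. It is a local section of $(\mathcal{E}nd\,\mathcal E)(c+2d)$, with trace $v\wedge v=0$. Define
$$\Phi\big((v_\mu)_\mu\big)=\sum_\mu\mu\,N(v_\mu)\quad\text{modulo scalars}.$$
No basis of $\mathcal E$ has been chosen, so $\Phi$ is a globally defined map of sheaves of sets. Its properties can be checked on the affine open sets $\{g\neq0\}$ over which $\mathcal E$ is free, since these form a base of the topology.

Let $e_1,e_2$ be a basis of $\mathcal E$ on such a set. Then $u=e_1\wedge e_2$ is a unit of degree $c$ in $S[1/g]$. A section of $\mathcal E(d)$ is $ae_1+be_2$ with $a,b\in S[1/g]$ of degree $d$, and
$$N(ae_1+be_2)=u\begin{pmatrix}ab&a^2\\ b^2&ab\end{pmatrix}.$$
Thus $\Phi$ sends $(a_\mu e_1+b_\mu e_2)_\mu$ to
$$(\beta,\gamma)=\Big(u\sum_\mu\mu\,a_\mu^2,\ \ u\sum_\mu\mu\,b_\mu^2\Big).$$
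This formula is additive and satisfies $\Phi(\lambda v)=\lambda^2\Phi(v)$. It is bijective by Lemma 2.1, applied to the elements $\beta/u$ and $\gamma/u$ of degree $-c$. ∎

**2.3) Corollary:**
$$h^2(\mathcal{E}nd\,\mathcal E)=\begin{cases}h^1(\mathcal E(-2))+6\,h^1(\mathcal E(-3))+h^1(\mathcal E(-4))&\text{if }c=0,\\[2pt] 4\,h^1(\mathcal E(-2))+4\,h^1(\mathcal E(-3))&\text{if }c=-1.\end{cases}$$

**Proof:** Since $\mathcal O$ has no higher cohomology, the sequences
$$0\to\mathcal{E}nd_0\,\mathcal E\to\mathcal{E}nd\,\mathcal E\xrightarrow{\ \mathrm{tr}\ }\mathcal O\to0,\qquad 0\to\mathcal O\to\mathcal{E}nd_0\,\mathcal E\to\mathcal Q\to0$$
give $H^2(\mathcal{E}nd\,\mathcal E)\cong H^2(\mathcal Q)$. The map $\Phi$ induces a group isomorphism $\bigoplus_\mu H^2(\mathcal E(d_\mu))\cong H^2(\mathcal Q)$. This is semilinear for the automorphism $\lambda\mapsto\lambda^2$ of $k$, so it preserves dimension.

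For $c=0$ there are $1,6,1$ monomials $\mu$ of degrees $0,2,4$, with $d_\mu=0,-1,-2$. For $c=-1$ there are $4,4$ of degrees $1,3$, with $d_\mu=0,-1$. Now apply (1.1 b). ∎

**2.4) Theorem:** *Let $k$ be any field of characteristic two, and let $\mathcal E$ be any rank two bundle on $\mathbf P^3_k$ with $c_1=0$ or $-1$. Then $\mathcal E$ is unobstructed if and only if $H^1(\mathcal E(-2))=0$. In particular, every mathematical instanton is unobstructed, and every unobstructed stable rank two bundle with $c_1=0$ is a mathematical instanton.*

**Proof:** By Corollary 2.3, $h^2(\mathcal{E}nd\,\mathcal E)\ge h^1(\mathcal E(-2))$, which gives one direction. Conversely, if $h^1(\mathcal E(-2))=0$, then every term on the right in Corollary 2.3 vanishes by Lemma 1.3. ∎

**2.5) Remarks:** Theorem 2.4 contains Theorems 2.4 and 2.5 of [R]. The formulas in (2.3) are the untwisted case of [R, Corollary 2.3].

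In Frobenius language, the matrix $N(v)$ says that $\mathcal Q\cong(F^*\mathcal E)(-c)$. This classical feature of $\mathfrak{sl}_2$ in characteristic two is equivalent to the relation used by Rao; see also [P] for $\mathcal{E}nd_0\,\mathcal E$ on curves. Lemma 2.1 is the familiar monomial argument behind Hartshorne's splitting of $F_*\mathcal O(l)$ into line bundles [H-2]. The map $\Phi$ is the composite of these two identifications. The saving is that the composite can be written down and checked directly, without constructing either one.

The conclusion of Lemma 1.3 is well known; see [R, 1.5 and 1.8]. Its cocycle is the standard Koszul, or Euler sequence, description of a class killed by all linear forms.

## §3

Rao's application to bundles with good reduction [R, Theorem 3.2] follows by his own semicontinuity argument, which we state without monads.

**3.1) Corollary:** *Let $A$ be a discrete valuation ring with fraction field $K$ of characteristic zero and residue field $k$ of characteristic two. Let $\mathcal E_A$ be a rank two bundle on $\mathbf P^3_A$ with $c_1=0$ or $-1$. If $H^1(\mathcal E_k(-2))=0$, then $\mathcal E_K$ is unobstructed.*

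**Proof:** The sheaf $\mathcal{E}nd\,\mathcal E_A$ is flat over $A$, so semicontinuity [H-1, III.12.8] gives $h^2(\mathcal{E}nd\,\mathcal E_K)\le h^2(\mathcal{E}nd\,\mathcal E_k)$. The right side is zero by Theorem 2.4. ∎
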